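# Species interchange in rotating mass-imbalanced Bose–Einstein condensed mixtures: critical frequency, width and intermediate states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar, Gammal and Tomio found numerically that the two species of an immiscible $^{85}$Rb–$^{133}$Cs condensate exchange their radial positions somewhere between the rotation frequencies 0.22 and 0.7, in trap units. We analyze this interchange for any mass ratio $M>1$, starting from the two-dimensional Gross–Pitaevskii energy at large atom number $N$. It occurs at $\Omega_*=(1+\sqrt M+M)^{-1/2}$, which is 0.512 for Rb–Cs, within a window of width $O(N^{-1/2})$. We prove that inside this window the ground states minimize an explicit functional, made of interface tension, centrifugal buoyancy and a logarithmic potential generated by the vortices. Two routes for the interchange follow. Well inside the immiscible regime the rotational symmetry is broken. Near the miscibility threshold the vortices produce a heavy–light–heavy state with three concentric layers. Under a linear trap perturbation much larger than $N^{-1/4}$, the interface is a circular arc that straightens at $\Omega_*$.

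## 1. Introduction

Immiscible binary condensates can form a core and a shell, or lie side by side. Several such arrangements were observed in Rb–Cs mixtures [1], where small trap offsets strongly affect the outcome [2]. A sequence of core–shell, side-by-side and exchanged core–shell states was recently produced in a dysprosium mixture by tuning its interactions and composition [3].

Kumar, Gammal and Tomio [4] showed that rotation alone can exchange the species. In their simulations of $^{85}$Rb–$^{133}$Cs, cesium forms the core at $\Omega=0.22$ and the shell at $\Omega=0.7$. They attributed this to the centrifugal force, and did not determine where or how the exchange takes place.

The Thomas–Fermi (TF) description of separated mixtures, including curved interfaces in displaced traps, is well established [5,6]. Rotating mixtures with unequal masses were classified numerically and within a TF model by Mason and Aftalion [7]. A candidate for the interchange frequency follows by adding the centrifugal potential to the TF pressure balance. At that frequency, however, every arrangement of the species has the same TF energy, so smaller terms decide the ground state.

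Without rotation, the deciding term is the interface energy [8,9]. The closest result is that of Goldman and Merlet [10]. For nearly equal couplings they derived a weighted perimeter functional with a buoyancy term. They obtained concentric minimizers for large buoyancy and, in a range of populations, symmetry breaking for small buoyancy. With rotation, Aftalion and Sandier [11] determined the interface for equal masses in a flat container, provided its energy dominates that of the vortices. In the opposite case they obtained the leading energy and left the interface undetermined.

The interchange belongs to this opposite case, since the vortex energy exceeds the interface energy by a factor of order $\ln N$. We therefore need the vortex energy to an accuracy $o(1)$ per vortex, with cores that may be filled by the other species. For one condensate, the logarithmic density dependence of this energy is familiar [12], and its constant term is known from Ginzburg–Landau theory [13]. For the mixture, we show that the constants drop out and that a virial identity gives the density dependence. The resulting term is absent from [10,11] and changes the ground states qualitatively.

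Section 2 introduces the model and the effective functional. Section 3 contains the results, their proofs and the application to Rb–Cs. Section 4 summarizes them and states their limits.

## 2. Mean-field model for the rotating mixture

We use the model and units of [4], with masses $m_1=1$ and $m_2=M>1$. Its energy is

$$
\int\sum_i\Big[\frac{|\nabla\psi_i|^2}{2m_i}+\Big(\frac{r^2}{2}+\nu_i x\Big)|\psi_i|^2-\Omega\,\bar\psi_iL_z\psi_i\Big]+\frac12\sum_{i,j}g_{ij}|\psi_i|^2|\psi_j|^2 ,
$$

where $\nu_1=\nu$ and $\nu_2=0$. Equal intra-species scattering lengths give $g_{11}=g\propto N$ and $g_{22}=g/M$. With $\delta=a_{12}/a_{11}$, the mixture is immiscible when

$$
K\equiv\frac{g_{12}}{\sqrt{g_{11}g_{22}}}=\frac{1+M}{2\sqrt M}\,\delta>1 .
$$

Set $\varepsilon=g^{-1/2}$, $s_i=\sqrt{m_i}$, $y=\sqrt\varepsilon\,\mathbf r$ and $\psi_i=\sqrt{s_i\varepsilon}\,u_i(y)$. Write $\rho_i=|u_i|^2$ and $\rho=\rho_1+\rho_2$. The energy multiplied by $\varepsilon$ is

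$$
\mathcal E=\int\sum_i\Big[\frac{\varepsilon^2}{2s_i}|D_iu_i|^2+U_i\rho_i\Big]+\frac{\rho^2}{2}+(K-1)\rho_1\rho_2 .\tag{1}
$$

Here $D_i=\nabla-\mathrm i\,m_i\Omega\, y^\perp/\varepsilon$, and

$$
U_1=k_1|y|^2+\hat\nu y_1,\qquad U_2=k_2|y|^2,\qquad k_i=\tfrac12s_i(1-m_i\Omega^2),\qquad \hat\nu=\sqrt\varepsilon\,\nu .
$$

Ground states minimize (1) under $\int\rho_i=n_i$, and exist for $\Omega<M^{-1/2}$. We allow any fixed $n_i>0$. The equal populations of [4] correspond to $n_i=1/s_i$.

The two effective traps differ by

$$
k_1-k_2=\tfrac12(M^{3/2}-1)(\Omega^2-\Omega_*^2),\qquad \Omega_*=\frac1{\sqrt{1+\sqrt M+M}} .\tag{2}
$$

Let $k$ be the common value of $k_1$ and $k_2$ at $\Omega_*$. The TF density there is the positive part of $p=k(R^2-|y|^2)$, with $\pi kR^4/2=n_1+n_2$. It is supported in the disc $\mathcal D=\{|y|<R\}$.

We call $A\subset\mathcal D$ *admissible* if it has locally finite perimeter in $\mathcal D$ and $\int_Ap=n_2$. The *state of $A$* is $\rho_2=p\mathbf 1_A$, $\rho_1=p\mathbf 1_{\mathcal D\setminus A}$. Thus $A$ is the region of the heavy species.

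The interface tension is [10]

$$
\sigma=\inf_F\int2\sqrt{W(F)}\,|F'|_s\,dt,\qquad W(f,v)=\tfrac14(1-f^2-v^2)^2+\tfrac{K-1}2f^2v^2 ,
$$

where $|F'|_s^2=F_1'^2/s_1+F_2'^2/s_2$ and $F$ joins $(1,0)$ to $(0,1)$ in the positive quadrant. It satisfies

$$
\frac23\min\Big\{1,\sqrt{\frac{K-1}{2\sqrt M}}\Big\}\le\sigma\le\sqrt{\frac{K-1}2}.\tag{3}
$$

The upper bound comes from the quarter circle. For the lower bound, apply the Cauchy–Schwarz inequality to the differential of $f(1-f^2/3-v^2)$, which changes by $2/3$ along any such path.

In terms of $z=y/R$ and $q=1-|z|^2$, our effective functional is

$$
J(A)=\int_{\partial A}q^{3/2}\,dl+\int_Aq\,\big(\beta\ln q+\tau q-bz_1\big)\,dz ,\tag{4}
$$

with

$$
\beta=\frac{\Omega_*(\sqrt M-1)}{2\sigma\sqrt k},\qquad
\tau=\frac{(k_1-k_2)R^2}{\varepsilon\sigma\sqrt k},\qquad
b=\frac{\hat\nu R}{\varepsilon\sigma\sqrt k}.\tag{5}
$$

The parameter $\tau$ measures $(\Omega-\Omega_*)/\varepsilon$, and $b$ measures $\nu/\sqrt\varepsilon$. The term in $\beta$ is due to the vortices. Their energy per atom is $\frac12\Omega\ln p$ plus a constant, and at equal pressure the heavy phase holds $\sqrt M$ times more atoms than the light one.

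## 3. Results for non-perturbed and perturbed traps

Throughout, $M$, $K$ and $n_i$ are fixed as $\varepsilon\to0$, and densities converge in $L^1$.

**Theorem 1.** *Let $\varepsilon\to0$, with $(\Omega,\hat\nu)$ converging in $(0,M^{-1/2})\times\mathbb R$, and take any ground states of (1).*

*(a) If the limit is not $(\Omega_*,0)$, then $\rho_i\to P\,\mathbf 1_{\{p_i=P\}}$. Here $p_i=\mu_i-U_i$ at the limiting parameters, $P=\max(p_1,p_2,0)$, and the $\mu_i$ are fixed by normalization.*

*(b) If the limit is $(\Omega_*,0)$ and $(\tau,b)$ tends to infinity in the direction $(\tau_0,b_0)$, the densities converge to the state of the admissible set $\{\tau_0q-b_0z_1<\mathrm{const}\}$.*

*(c) If $(\tau,b)$ has a finite limit, the densities are precompact, and each limit point is the state of a minimizer of $J$ among admissible sets.*

For $\nu=0$, the core is therefore heavy when $(\Omega-\Omega_*)/\varepsilon\to-\infty$ and light when $(\Omega-\Omega_*)/\varepsilon\to+\infty$. With a perturbation, the interface in (a) and (b) lies on a circle. In the original coordinates its center is, to leading order,

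$$
x_c=-\frac{\nu}{(M^{3/2}-1)(\Omega^2-\Omega_*^2)} .\tag{6}
$$

The circle becomes a straight line at $\Omega_*$.

Part (c) is the main result. The next theorem gives its consequences in the non-perturbed trap.

**Theorem 2.** *Let $b=0$ and $\alpha=n_2/(n_1+n_2)$.*

*(a) If $-8/\sqrt3\le\tau\le8/\sqrt3-2\beta$, no minimizer of $J$ is rotationally symmetric.*

*(b) Fix $\theta>|\ln\alpha|/(2-2\sqrt\alpha)$ and set $\tau=-\theta\beta$. For large $\beta$ the minimizer is unique. It consists of a heavy central disc and a heavy outer ring, separated by a light annulus. As $\beta\to\infty$, the annulus tends to $\{q_1<q<q_2\}$, where*

$$
q_2^2-q_1^2=1-\alpha,\qquad \ln(q_2/q_1)=\theta\,(q_2-q_1).\tag{7}
$$

*(c) For fixed $\beta$ and large $|\tau|$, the unique minimizer is the heavy core if $\tau<0$ and the heavy shell if $\tau>0$.*

By (3), $\beta\to\infty$ as $K\to1$, so (b) describes weakly immiscible mixtures.

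We write $\Lambda=|\ln\varepsilon|$. Constants $C$, including exponents in $\Lambda^C$, are independent of $\varepsilon$ and may change from line to line.

### 3.1. Vortex energy with filled cores

Consider a uniform region in which one species, $u$, is dominant and the other has modulus $v\ge0$. In units where the vortex density is $1/2\pi$, the relevant energy is

$$
G=\int e,\qquad e=\tfrac12|Du|^2+\tfrac c2|\nabla v|^2+\kappa^{-2}W(|u|,v),\qquad D=\nabla-\tfrac{\mathrm i}2x^\perp ,
$$

with $c>0$ fixed. We assume $C^{-1}\varepsilon\le\kappa^2\le C\varepsilon\Lambda$. The cell side $L$ is a multiple of $\sqrt{2\pi}$ comparable to $\Lambda^5$.

Let $d_1$ and $d_2$ be the distances of $(|u|,v)$ from $(1,0)$ and $(0,1)$. Both zeros of $W$ are nondegenerate, and $W\ge C^{-1}\min(d_1,d_2)^2$.

**Lemma 1.** *Let $Q$ be a square of side comparable to $L$, or two adjacent such squares. If $G\le\Lambda^C$ on $Q$, then $\int_Qd_l^2\le\varepsilon\Lambda^C$ for exactly one $l$.*

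*Proof.* Take a Lipschitz function $\vartheta(|u|,v)\in[0,1]$ equal to 0 for $d_1\le1/4$ and to 1 for $d_2\le1/4$. Then $|\nabla\vartheta|\le C\kappa e$ and $\vartheta(1-\vartheta)\le CW$. By the Sobolev–Poincaré inequality, its mean $\bar\vartheta$ satisfies

$$
|Q|\,\bar\vartheta(1-\bar\vartheta)=\int\vartheta(1-\vartheta)+\int(\vartheta-\bar\vartheta)^2\le C\kappa^2(G+G^2).
$$

If $\bar\vartheta\le1/2$, use $d_1^2\le C(W+\vartheta)$. The other case is symmetric. The two cases exclude each other because $d_1+d_2\ge\sqrt2$. ∎

Let $G_0(\kappa)$ be the minimum of $G$ over magnetically periodic states on the square of side $L$, subject to $\int v^2\le L^2/2$.

**Lemma 2.** *We have $G_0\le CL^2\Lambda$. Minimizers satisfy $|u|,v\le1$ and $\int(1-|u|^2+v^2)\le\varepsilon\Lambda^C$. Uniformly in the allowed range,*

$$
G_0(\kappa')-G_0(\kappa)=\big(\tfrac12+o(1)\big)L^2\ln(\kappa/\kappa').\tag{8}
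$$

*Proof.* Put $\mathcal N=L^2/2\pi$. Let $\Theta$ be the square-lattice Abrikosov function, which has one simple zero per flux quantum. The trial state $u=\Theta/\max(|\Theta|,\kappa)$, $v=0$ gives

$$
G_0\le\pi\mathcal N\ln(1/\kappa)+C\mathcal N\le\pi\mathcal N(\Lambda/2+C).\tag{9}
$$

By Lemma 1, a minimizer has $\int d_1^2\le\varepsilon\Lambda^C$. The constraint is thus inactive, and

$$
-D^2u=\kappa^{-2}u(1-|u|^2-Kv^2),\qquad -c\Delta v=\kappa^{-2}v(1-v^2-K|u|^2).
$$

The maximum principle gives $|u|,v\le1$, and elliptic estimates give $|Du|+|\nabla v|\le C/\kappa$. Multiplying the first equation by $\bar u$ yields $\int(1-|u|^2+v^2)\le C\int d_1^2+2\kappa^2G_0$, as claimed.

We now prove the virial law

$$
2\kappa^{-2}\int W=\pi\mathcal N\,(1+o(1)),\tag{10}
$$

a lattice version of the quantization identity of [14].

*Step 1: choice of discs.* Let $\eta=\Lambda^{-2}$. By the gradient bound, each point with $\min(d_1,d_2)\ge\eta$ is the center of a disc of radius $\eta\kappa/C$ carrying energy at least $\eta^4/C$. These points are therefore covered by at most $\Lambda^C$ discs of radius $\kappa$. Merge intersecting discs, adding their radii. The complement of the resulting disjoint discs is connected, so $d_1<\eta$ on it.

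We use the ball growth of Jerrard and Sandier [15, Theorem 4.2]. It gives families of disjoint discs $B_a(t)$ with increasing union. Their radii $r_a$ grow like $\exp t$, except at finitely many times when discs merge and their radii add.

Stop when $\sum r_a=1$, at a time $T\ge\Lambda/2-C\ln\Lambda$. The swept annuli are disjoint, so $\int_0^T\sum r_a\oint_{\partial B_a}e\,dt\le G_0$. By (9), there is a time $t\ge\ln\Lambda$ with

$$
\sum_ar_a\oint_{\partial B_a}e\le\pi\mathcal N(1+o(1)).\tag{11}
$$

At this time every $r_a\ge\kappa\Lambda$.

The winding numbers $\ell_a$ of $u$ on these circles sum to $\mathcal N$. Let $D_\parallel$ be the tangential derivative. Since the $\ell_a$ are integers and $r_a\le1$, the Cauchy–Schwarz inequality gives

$$
r_a\oint\tfrac12|D_\parallel u|^2\ge\pi(1-\eta)^2(\ell_a-r_a^2/2)^2\ge\pi(1-\eta)^2(\ell_a-r_a^2).
$$

Hence this term contributes $\pi\mathcal N+o(\mathcal N)$ to (11). All other terms of $e$ contribute $o(\mathcal N)$.

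*Step 2: inside the discs.* The stress tensor

$$
T_{jl}=\mathrm{Re}(\overline{D_ju}\,D_lu)+c\,\partial_jv\,\partial_lv-e\,\delta_{jl}
$$

has trace $-2\kappa^{-2}W$. Its divergence is the Coriolis force, which is bounded by $C|Du|$. Testing it with the radius vector of $B_a$ gives

$$
2\kappa^{-2}\int_{B_a}W=r_a\oint\big(e-|D_nu|^2-c|\partial_nv|^2\big)+O\big(r_a^2\sqrt{G_0}\big).
$$

By Step 1, the sum over $a$ is $\pi\mathcal N+o(\mathcal N)$.

*Step 3: outside the discs.* Here $f=|u|$ satisfies $-\Delta f+f|\mathbf j|^2+\kappa^{-2}W_f=0$, with $f^2|\mathbf j|^2\le|Du|^2$. Multiply this equation by $f-1$ and the equation for $v$ by $v$. Near $(1,0)$ we have $(f-1)W_f+vW_v\ge W$, and the boundary terms are bounded by $C\kappa e$. Thus

$$
\kappa^{-2}\int_{\rm outside}W\le C\eta G_0+C\kappa\sum_a\oint e\le C\mathcal N/\Lambda .
$$

This proves (10).

Finally, $G_0$ is a minimum of affine functions of $\kappa^{-2}$. It is therefore concave in $\kappa^{-2}$, with derivative $\int W$ almost everywhere. Integrating (10) gives (8). ∎

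To join different cells cheaply, we use a random reference state. The idea of averaging a projection onto the circle is borrowed from [16].

Let $\chi_m$ be the partition of unity by products of tent functions on $\sqrt{2\pi}\,\mathbb Z^2$. On each support choose a phase factor $\omega_m$ with $|D\omega_m|\le C$. Take $a_m$ independent and uniform in the complex unit disc, and define

$$
\xi=\sum_ma_m\chi_m\omega_m,\qquad \Pi(\zeta)=\frac{\zeta}{\max(|\zeta|,\sqrt\varepsilon)},\qquad Z=\Pi(\xi).
$$

The same construction works on the periodic square.

We have $|\xi|\le1$ and $|D\xi|\le C$, and at each point the law of $\xi$ has a bounded density. Any random $\zeta$ in the unit disc with bounded density obeys

$$
\mathbb E\max(|\zeta|,\sqrt\varepsilon)^{-2}\le C\Lambda,\qquad \mathbb P(|\zeta|<\sqrt\varepsilon)\le C\varepsilon .\tag{12}
$$

Since $|D\Pi(\zeta)|\le|D\zeta|/\max(|\zeta|,\sqrt\varepsilon)$, the state $(Z,0)$ has mean energy density at most $C\Lambda$.

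**Lemma 3.** *Let $S$ be a square of side comparable to $L$. Suppose that $(u,v)$ satisfies $\oint_{\partial S}e\le\Lambda^C$ and $\oint_{\partial S}d_1^2\le\varepsilon\Lambda^C$. Then it can be joined to $(Z,0)$ across an exterior collar of width 1, at mean cost at most $C\Lambda(\oint_{\partial S}e+L)$.*

*Proof.* The one-dimensional Sobolev inequality gives $d_1=o(1)$ uniformly on $\partial S$. In the symmetric gauge centered on $S$, extend the boundary values to $(\hat u,\hat v)$, constant along rays. In the collar, the vector potential differs by $O(1)$ from its pullback under the radial projection. Hence $|D\hat u|+|\nabla\hat v|\le C(1+\sqrt e)$, with $e$ evaluated at the projected point.

Let $\chi$ rise linearly from 0 to 1 across the collar, and set

$$
\zeta=(1-\chi)\frac{\hat u}{|\hat u|}+\chi\xi,\qquad u=\big[(1-\chi)|\hat u|+\chi\big]\Pi(\zeta),\qquad v=(1-\chi)\hat v .
$$

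Where $\chi\le1/4$ we have $|\zeta|\ge1/2$, and elsewhere (12) applies. This bounds the kinetic energy. The potential is at most $CW(|\hat u|,\hat v)$, except on an event of probability $O(\varepsilon)$, on which it is bounded. ∎

### 3.2. Interface and vortex energies in the trap

Up to a constant, $\mathcal E=\mathcal H+\mathcal B$, where

$$
\mathcal H=\int\sum_i\frac{\varepsilon^2}{2s_i}|D_iu_i|^2+\frac12(\rho-p_+)^2+p_-\rho+(K-1)\rho_1\rho_2,\qquad
\mathcal B=\sum_i\int(U_i-k|y|^2)\rho_i .
$$

Splitting the plane at $|y|=R+1$ gives

$$
\int(1+|y|^2)\,|\rho-p_+|\le C(\sqrt{\mathcal H}+\mathcal H).\tag{13}
$$

For admissible $A$, define

$$
H(A)=\sigma\int_{\partial A}p^{3/2}\,dl+\frac{\Omega_*}2\int_{\mathcal D}\big(s_1\mathbf 1_{\mathcal D\setminus A}+s_2\mathbf 1_A\big)\,p\ln p\,dy .
$$

**Proposition.** *Let $\varepsilon\to0$ and $\Omega\to\Omega_*$, at any rate. There are numbers $\Gamma_\varepsilon=O(\Lambda)$ with the following properties.*

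*(i) If normalized states satisfy $\mathcal H/\varepsilon-\Gamma_\varepsilon\le C$, a subsequence of their densities converges to the state of an admissible $A$. Along it, $\liminf(\mathcal H/\varepsilon-\Gamma_\varepsilon)\ge H(A)$.*

*(ii) The state of every admissible $A$ is a limit of normalized states with $\limsup(\mathcal H/\varepsilon-\Gamma_\varepsilon)\le H(A)$.*

*Proof.* Take a square grid of side $h=\sqrt\varepsilon\,\Lambda^5$. Let $\mathcal D_\varepsilon$ be the union of its cells contained in $\{p\ge1/\Lambda\}$. Write $u_i=\sqrt p\,w_i$ and

$$
E(X)=\int_X\sum_i\frac{\varepsilon p}{2s_i}|D_iw_i|^2+\frac{2p^2}{\varepsilon}W(|w_1|,|w_2|).
$$

Consider a cell $Q$ with dominant species $i$, and call the other species $i'$. Replace $p$ by its minimum $p_Q$ on $Q$, and $|D_{i'}w_{i'}|$ by $|\nabla|w_{i'}||$. Both changes lower $E(Q)$. In the length unit $(\varepsilon/2m_i\Omega)^{1/2}$, the result is $(\varepsilon p_Q/s_i)\,G$, with

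$$
c=s_i/s_{i'},\qquad \kappa^2=s_i\Omega\varepsilon/p_Q .
$$

In these units $Q$ has side $L'=\sqrt{2m_i\Omega}\,\Lambda^5$. Let $L$ be the largest multiple of $\sqrt{2\pi}$ not exceeding $L'-2$. By (8),

$$
\frac{\varepsilon p_Q}{s_i}\,G_0(\kappa)=h^2p_Q\Big[\gamma_i+\Big(\frac{s_i\Omega_*}2+o(1)\Big)\ln p_Q\Big],\tag{14}
$$

where $\gamma_i=2s_i\Omega\,G_0(\sqrt{s_i\Omega\varepsilon})/L'^2=O(\Lambda)$ does not depend on the cell. We set $\Gamma_\varepsilon=\gamma_1n_1+\gamma_2n_2$. An error $o(L^2)$ in $G$ is an error $o(h^2)$ in $E(Q)$.

*Lower bound, Step 1: good and bad cells.* We have $\mathcal H\le C\varepsilon\Lambda$. The inequality

$$
p|D_iw_i|^2\le(1+\Lambda^{-2})|D_iu_i|^2+(1+\Lambda^2)|\nabla\sqrt p|^2|w_i|^2
$$

then gives $E(\mathcal D_\varepsilon)\le\mathcal H/\varepsilon+o(1)$.

Call a cell *bad* if $E(Q)>h^2\Lambda^3$, and *good* otherwise. Let $X$ be the union of the bad cells and their neighbors. Then $|X|\le C\Lambda^{-2}$.

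Lemma 1 assigns a dominant species to each good cell. Applied to pairs, it shows that good cells sharing an edge have the same dominant species. Let $A_i^\varepsilon$ be the union of the cells outside $X$ dominated by species $i$.

On $A_i^\varepsilon$, the two densities differ from $p$ and 0 by at most $\sqrt\varepsilon\Lambda^C$ in $L^1$. By (13), the rest of the plane carries mass $O(\Lambda^{-2})$. Hence

$$
\int_{A_i^\varepsilon}p=n_i+O(\Lambda^{-2}).\tag{15}
$$

*Step 2: vortex energy.* We claim that $G\ge G_0-CL^2/\Lambda$ on each good cell. We may assume $G\le G_0\le CL^2\Lambda$.

By averaging, choose a concentric square $S$, of side between $L-2\Lambda^3$ and $L-\Lambda^3$, with $\oint_{\partial S}e\le CL^2\Lambda^{-2}$ and $\oint_{\partial S}d_1^2\le\varepsilon\Lambda^C$. Keep the state in $S$, apply Lemma 3, and fill the rest of the periodic square with $(Z,0)$. This gives a competitor for $G_0$, with added mean energy at most

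$$
C\Lambda\,(L^2\Lambda^{-2}+L\Lambda^3)\le CL^2/\Lambda .
$$

The claim follows. Summing it with (14) and (15), we obtain

$$
E(\mathcal D_\varepsilon\setminus X)\ge\Gamma_\varepsilon+\frac{\Omega_*}2\sum_is_i\int_{A_i^\varepsilon}p\ln p-o(1).\tag{16}
$$

In particular, $E(X)\le C$.

*Step 3: interface energy.* We adapt the method of Modica and Baldo [17]. Let $\Phi$ be the distance of $(|w_1|,|w_2|)$ from $(1,0)$ in the metric defining $\sigma$, truncated at $\sigma$. The integrand of $E$ is at least $p^{3/2}|\nabla\Phi|$.

On good cells, let $\Phi_0$ be 0 or $\sigma$ according to whether species 1 or 2 dominates. Near each zero of $W$, the variation of $\Phi$ is at most quadratic. Lemma 1 therefore gives $\int_{\rm good}|\Phi-\Phi_0|\le\varepsilon\Lambda^C$.

Choose a cutoff $\chi$ equal to 1 on bad cells and 0 outside $X$, with $|\nabla\chi|\le C/h$. The function $\tilde\Phi=\chi\Phi+(1-\chi)\Phi_0$ has no jumps across cell edges, and

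$$
\int_{\mathcal D_\varepsilon}p^{3/2}|\nabla\tilde\Phi|\le E(X)+\varepsilon\Lambda^C/h=E(X)+o(1).
$$

Outside $X$ it equals $\sigma\mathbf 1_{A_2^\varepsilon}$. By local BV compactness, a subsequence of $A_2^\varepsilon$ converges in measure to a set $A$. Step 1 shows that $A$ is admissible and that the densities converge to its state. Lower semicontinuity gives $\liminf E(X)\ge\sigma\int_{\partial A}p^{3/2}$. Adding (16) proves (i).

*Upper bound.* We may assume $H(A)<\infty$. By approximation and a diagonal argument, it suffices to treat smooth sets $A$ compactly contained in $\mathcal D$. Indeed, intersecting $A$ with $\{p>t\}$ adds only $O(t^{3/2})$ to the weighted perimeter. The set can then be smoothed and its mass restored as in [17].

Fix $\eta>0$. Choose a Lipschitz profile $F$, equal to $(1,0)$ for $t\le-T$ and $(0,1)$ for $t\ge T$, such that

$$
\int\big(\tfrac12|F'|_s^2+2W(F)\big)dt\le\sigma+\eta .
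$$

Let $Z_1,Z_2$ be the reference states of the two species. In the variable $y$ they satisfy $\mathbb E|D_iZ_i|^2\le C\Lambda/\varepsilon$. Call a cell of $\mathcal D_\varepsilon$ a *tile* if its distance from $\partial A$ is at least $h$. Species 2 will dominate the tiles in $A$, and species 1 the others.

In each tile, place one period of the corresponding minimizer of Lemma 2. By averaging, choose the cut so that

$$
\oint e\le CL\Lambda,\qquad \oint(1-|u|^2+v^2)\le\varepsilon\Lambda^C .
$$

Join it to $(Z_i,0)$ by Lemma 3, and fill the rest of the tile with $(Z_i,0)$. The resulting pair $(u,v)$ has $\mathbb E\,G\le G_0+CL\Lambda^2$. Set $w_i=u$ and $w_{i'}=vZ_{i'}$.

The factor $Z_{i'}$ costs only $o(1)$ in total. To see this, note that $v$ is deterministic, that $\int v^2dy\le\varepsilon\Lambda^C$ over all tiles, and that

$$
|D_{i'}(vZ_{i'})|^2\le(1+\Lambda^{-2})|\nabla v|^2+(1+\Lambda^2)v^2|D_{i'}Z_{i'}|^2 .
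$$

The potential $W$ changes by at most $Cv^2$, with probability $O(\varepsilon)$. By (14), the tiles therefore contribute at most $\Gamma_\varepsilon$, plus the logarithmic term of $H(A)$, plus $o(1)$.

Outside the tiles, set $w_i=F_i(\sqrt p\,\varrho/\varepsilon)Z_i$ near $\partial A$, where $\varrho$ is the signed distance, positive in $A$. Continue $F$ by its constant end values elsewhere. The profile varies in a layer of area $O(\varepsilon)$ and contributes at most $(\sigma+\eta)\int_{\partial A}p^{3/2}+o(1)$. The untiled region has $\int p=O(\Lambda^{-2})$, so the factors $Z_i$ add $o(1)$ in mean.

Now take $u_i=\min(\sqrt{p_+},\,p_+/\sqrt\varepsilon)\,w_i$. The prefactor has Dirichlet integral $O(\Lambda)$, and hence

$$
\mathbb E\,\mathcal H\le\varepsilon\big(\Gamma_\varepsilon+H(A)+C\eta+o(1)\big).
$$

Let $\Delta$ be the $L^1$ distance of the densities from the state of $A$. Lemma 2, the choice of cuts and (12) give $\mathbb E\Delta\le\varepsilon\Lambda^C$. Choose a realization for which $\mathcal H+\varepsilon^{1/4}\Delta$ does not exceed its mean. It satisfies the same energy bound, and $\Delta\le C\varepsilon^{3/4}\Lambda$.

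Normalizing the two components changes $\mathcal H$ by $O(\Delta\sqrt{\mathcal H}+\Delta^2)=o(\varepsilon)$. Letting $\eta\to0$ proves (ii). ∎

### 3.3. Space distribution of the species: proof of Theorem 1

*Part (a).* Let $\mathcal T$ be (1) without the kinetic term, at the limiting parameters. Choose $(\mu_1,\mu_2)$ to minimize the convex, coercive function $\frac12\int P^2-\sum\mu_in_i$.

Since $U_1-U_2$ is a nonconstant polynomial, $\{p_1=p_2\}$ has measure zero. Stationarity therefore gives $\int_{\{p_i=P\}}P=n_i$. For all normalized densities,

$$
\mathcal T-\sum_i\mu_in_i+\frac12\int P^2=\int\frac12(\rho-P)^2+\sum_i(P-p_i)\rho_i+(K-1)\rho_1\rho_2 .\tag{17}
$$

The right side is nonnegative and vanishes at the stated densities.

Smooth, compactly supported approximations of their square roots, multiplied by $Z_i$ and normalized, show that $\limsup\min\mathcal E\le\min\mathcal T$. Ground states have bounded second moments, so (17) tends to zero along them. Consequently $\rho\to P$ in $L^2$, no mass escapes to infinity, and $\rho_i\to0$ in $L^1$ on $\{p_i<P\}$. This proves (a).

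For the other parts, put $d=|\Omega-\Omega_*|+|\hat\nu|$, which is comparable to $\varepsilon|(\tau,b)|$. By (13) and (5),

$$
|\mathcal B|\le Cd\,(1+\mathcal H),\qquad U_2-U_1=\varepsilon\sigma\sqrt k\,(\tau q-bz_1-\tau).\tag{18}
$$

*Part (c).* Here $d=O(\varepsilon)$. Comparison with a state from Proposition (ii) shows that ground states satisfy the hypothesis of Proposition (i).

By (13) and (18), $\mathcal B/\varepsilon$ converges whenever the densities converge in (i) or (ii). Its limit plus $H(A)$ equals $\sigma k^{3/2}R^4J(A)$, up to a constant independent of $A$. Thus (i) and (ii) imply that every limit set minimizes $J$.

*Part (b).* Since $H$ is bounded below, Proposition (i) implies $\mathcal H\ge\varepsilon(\Gamma_\varepsilon-C)$ for all normalized states.

Let $A_0=\{V_0<\mu\}$ be admissible, where $V_0=\tau_0q-b_0z_1$. Compare a ground state with the trial state that Proposition (ii) provides for $A_0$. This gives

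$$
\mathcal H\le C(\varepsilon\Lambda+d)\to0,\qquad \mathcal B\le\mathcal B_{\rm trial}+C\varepsilon .
$$

By (13), $\rho\to p_+$ with the weight $1+|y|^2$. Divide the second inequality by $\varepsilon|(\tau,b)|$ and use (18) to obtain

$$
\int_{A_0}|V_0-\mu|\,\rho_1+\int_{\mathcal D\setminus A_0}|V_0-\mu|\,\rho_2\to0 .
$$

The set $\{V_0=\mu\}$ has measure zero, so the densities converge to the state of $A_0$. ∎

### 3.4. Intermediate states: proof of Theorem 2

Let $r=|z|$ and $V=\beta\ln q+\tau q$. Primes denote derivatives in $r$.

*Part (a).* A rotationally symmetric minimizer would have an isolated boundary circle of radius $r\in(0,1)$. Displace this circle to $r(\varphi)$, defined by

$$
\int_r^{r(\varphi)}s(1-s^2)\,ds=t\cos\varphi .
$$

The constraint is preserved exactly, and the first-order change of $J$ vanishes. The second-order change is

$$
\frac{\pi t^2}{2rq}\Big[\frac{q^{1/2}}{r^2}+\Big(\frac{(rq^{3/2})'}{rq}\Big)'\pm V'\Big]
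=-\frac{\pi t^2}{q}\Big[\Sigma(q)\pm\Big(\tau+\frac\beta q\Big)\Big],
$$

where

$$
\Sigma(q)=\frac{3+q}{2q^{3/2}\sqrt{1-q}} .
$$

The upper sign applies when the heavy species lies on the inner side of the circle.

Both $q^3(1-q)$ and $q(1-q)^3$ are at most $27/256$. Hence $\Sigma>(8/\sqrt3)\max\{1,(1-q)/q\}$. The hypothesis says that $|\tau+\beta|+\beta\le8/\sqrt3$, so

$$
|\tau+\beta/q|\le|\tau+\beta|+\beta\,\frac{1-q}q<\Sigma(q).
$$

Every circle is therefore unstable, for either sign, which is a contradiction.

*Parts (b) and (c).* Let $A_\varphi\subset(0,1)$ be the slice of $A$ along a ray. Keeping only the radial component of the normal in the perimeter gives, for every $\mu$,

$$
J(A)-\mu\int_Aq\ge\int_0^{2\pi}J_1(A_\varphi)\,d\varphi,\qquad
J_1(I)=\sum_{r\in\partial I}rq^{3/2}+\int_Irq\,(V-\mu)\,dr .
$$

Equality holds for rotationally symmetric sets. It thus suffices to find $\mu$ for which $J_1$ has a unique minimizer, and this minimizer has the prescribed mass.

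Minimizers $I$ exist by local BV compactness. Since $V$ is concave in $q$, the set $\{V>\mu\}$ is an interval of radii. Each component of the complement of $I$ must meet this interval, since otherwise filling it lowers $J_1$. No component of $I$ lies in the closure of this interval, since removing it would lower $J_1$. The complement of $I$ is therefore empty or a single interval $(r_1,r_2)$.

In (b), $V/\beta=\ln q-\theta q$. Along the first relation in (7), the ratio $\ln(q_2/q_1)/(q_2-q_1)$ decreases from infinity to $|\ln\alpha|/(2-2\sqrt\alpha)$ as $q_1$ runs from 0 to $\sqrt\alpha$. Thus (7) has a unique solution with $0<q_1<q_2<1$.

Let $\mu_0=\ln q_1-\theta q_1$, and keep $\mu/\beta$ in a small interval around $\mu_0$. As $\beta\to\infty$, the endpoints $r_1,r_2$ approach the two simple zeros of $V-\mu$, uniformly in $\mu/\beta$. Near these zeros $J_1$ is strictly convex in $(r_1,r_2)$, with Hessian of order $\beta$.

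The minimizer is consequently unique and continuous in $\mu$. For large $\beta$, its mass lies on opposite sides of the prescribed value at the two ends of the interval. The intermediate value theorem proves (b).

In (c), take $\mu=\tau q_0$, with $q_0$ near the value of $q$ at the interface of the corresponding core–shell state.

- For $\tau\to+\infty$, $V$ decreases with $r$, so $r_1=0$.
- For $\tau\to-\infty$, we have $r_2\to1$. If $r_2<1$, removing the outer film changes $J_1$ by at most $-r_2q^{3/2}+C\beta q^2|\ln q|<0$, with $q$ evaluated at $r_2$. So $r_2=1$.

In each case one interior endpoint remains, and the same convexity and continuity argument applies. ∎

### 3.5. The $^{85}$Rb–$^{133}$Cs mixture

For $M=133/85$, Eq. (2) gives $\Omega_*=0.512$. This lies between the frequencies 0.22 and 0.7 at which opposite orderings were reported in [4].

For equal populations, (5) gives

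$$
\beta\simeq\frac{0.1057}{\sigma},\qquad \tau\simeq\frac{1.42\,(\Omega-\Omega_*)}{\varepsilon\sigma}.
$$

The parameters of [4] correspond to $\varepsilon\simeq0.028$.

For every $\delta\ge1$, (3) yields $\sigma>0.0668$ and hence $\beta<1.6$. Theorems 1(c) and 2(a) then show that, at large $N$ and $\nu=0$, the ground-state densities break rotational symmetry on the scale of the whole cloud throughout

$$
-4.6\le\tau\le1.4 .
$$

This covers both immiscible values used in [4], $\delta=1$ and $\delta=4/3$. It also shows that the order $N^{-1/2}$ of the window is sharp. The three-layer route appears when $\delta$ is sufficiently close to the miscibility threshold 0.975.

For the perturbed trap of [4], with $\nu=1$ and $\Omega=0.7$, Eq. (6) gives $x_c\simeq-4.6$. This displacement is comparable to the cloud radius, in line with the side-by-side profiles found there.

## 4. Summary and discussion

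We have derived the rotation-driven interchange of an immiscible, mass-imbalanced mixture from the Gross–Pitaevskii energy. Its position $\Omega_*$ is the one suggested by TF pressure balance. It is completed within a window of width $O(N^{-1/2})$, inside which the ground states are selected by the functional (4).

The vortex energy is larger than the interface energy. However, its leading part and its core and lattice constants depend only on the conserved atom numbers. What remains is the term $\beta q\ln q$, which attracts the heavy species to the edge of the cloud.

When the interface tension dominates this term, the interchange passes through states of broken rotational symmetry. When the tension is weak, the heavy species splits into a core and an outer ring, and the light annulus between them moves inward as the rotation increases. Without the vortex term, the slicing argument of Section 3.4 would give no such splitting, since $V$ would be monotone.

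The results are asymptotic in $N$ at fixed $K>1$, and the numbers in Section 3.5 carry no finite-$N$ error bounds. We have not determined the shape of the non-symmetric minimizers or the full phase diagram at intermediate $\beta$. The threshold for the first vortex and the dynamics under a frequency ramp are also outside the scope of this work.
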